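\documentclass[preprint,prb,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\p}{\partial}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}

\title{A Group Theoretical Classification of the Coupled Li\'enard Type
Systems $\ddot{x}+F(t,x)\dot{x}+g(t,x)=0$: Maximal Lie Point Symmetries,
Linearizability and the Most Symmetric Non-linearizable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lie point symmetries of the Li\'enard type system
$\ddot x+F(t,x)\dot x+g(t,x)=0$ with an arbitrary number $n\ge2$ of degrees
of freedom. The systems with maximal symmetry form one explicit family, a
matrix version of the modified Emden equation. Any other system with a
symmetry whose time component depends on $x$ consists of a scalar Li\'enard
equation driving $n-1$ linear equations. Using this structure we list all
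the systems that a point transformation maps to some linear system, not
necessarily the free particle, and give the linearizing transformations. The
remaining systems have at most $n^2+3$ symmetries. We prove that, up to point
transformations, exactly one system attains this number when $n\ne3$, and
exactly three do so when $n=3$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Pandey, Bindu, Senthilvelan and Lakshmanan\cite{P1,P2} studied the Lie point
symmetries of the scalar Li\'enard equation $\ddot x+f(x)\dot x+g(x)=0$. The
time component of a symmetry has the form $\xi=a(t)+b(t)x$, and
Ref.~\onlinecite{P2} is devoted to the case $b\neq0$. Its main result is that
the maximal number (eight) of symmetries occurs precisely for
\begin{equation}
f=k_1x+k_2,\qquad
g=\tfrac19k_1^2x^3+\tfrac13k_1k_2x^2+\lambda_1x+\lambda_2,
\label{old}
\end{equation}
and these are also the linearizable equations. Here we treat the system
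\begin{equation}
\ddot x+F(t,x)\dot x+g(t,x)=0,\qquad x\in\mathbb R^n,\quad n\ge2,
\label{sys}
\end{equation}
where $F$ is an $n\times n$ matrix and $g$ is a column vector. Again
$\xi=a(t)+b(t)x$, now with a row vector $b$. For systems, however, maximal
symmetry, the occurrence of $b\ne0$ and linearizability are three different
properties, and each needs its own classification.

All functions are real analytic, and all statements are local near a generic
point, that is, a point of an open dense set. We write $\fg$ for the algebra
of point symmetries. A system is \emph{linearizable} if a point
transformation maps it to some linear system, possibly with variable
coefficients. We call
\begin{equation}
\tilde t=T(t),\qquad \tilde x=R(t)x+r(t)
\label{aff}
\end{equation}
an \emph{affine} transformation. It preserves the form (\ref{sys}). Our
results are the following.

\medskip\noindent{\bf Theorem A.} {\it Eq.~(\ref{sys}) has the maximal number
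$n^2+4n+3$ of point symmetries if and only if
\begin{align}
F&=2K+(kx)I+2xk,\nonumber\\
g&=(\dot K+K^2)x+(kx)Kx+\big[(kx)^2+\dot kx+kKx+\lambda\big]x+c,
\label{max}
\end{align}
where the matrix $K$, the row $k$, the column $c$ and the scalar $\lambda$
are arbitrary functions of $t$.}

\medskip
Split $x=(u,y)$ with $u\in\mathbb R$, $y\in\mathbb R^{n-1}$, and let $D=d/dt$.
We call (\ref{sys}) \emph{driven} if an affine transformation brings it to
\begin{equation}
\ddot u+f_1\dot u+f_0=0,\qquad (D+A)^2y+\phi\,y=h_1\dot u+h_0 .
\label{drv}
\end{equation}
Here the scalars $f_0,f_1$, the matrix $A$ and the columns $h_0,h_1$ are
arbitrary functions of $(t,u)$, and
$\phi=\frac12f_{1u}\dot u+f_{0u}-\frac12f_{1t}-\frac14f_1^2$, with letter
subscripts denoting partial derivatives.

\medskip\noindent{\bf Theorem B.} {\it If a system (\ref{sys}) outside the
family (\ref{max}) has a symmetry with $b\not\equiv0$, then it is driven, with
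$u=b(t)x$. All its symmetries project to symmetries of the equation for $u$.}

\medskip\noindent{\bf Theorem C.} {\it Eq.~(\ref{sys}) is linearizable if and
only if (i) it is linear, or (ii) it belongs to the family (\ref{max}), or
(iii) an affine transformation brings it to
\begin{align}
&\ddot u+3ku\dot u+\dot ku^2+k^2u^3=0,\nonumber\\
&\ddot y+ku\dot y+(2k\dot u+\dot ku+k^2u^2)y
=\Big(k+\frac{\dot u}{u^2}\Big)(G''-2uG')+(2\dot u+ku^2)G .
\label{exc}
\end{align}
Here $k(t)$ is an arbitrary scalar function, and $G(T)$ is an arbitrary
$\mathbb R^{n-1}$-valued function with $G'''\not\equiv0$, evaluated at
$T=1/u-\int k\,dt$.}

\medskip
For the last result we split $y=(w,z)$ with $w\in\mathbb R^{n-2}$ and
$z\in\mathbb R$.

\medskip\noindent{\bf Theorem D.} {\it A non-linearizable system (\ref{sys})
has at most $n^2+3$ point symmetries. It has exactly $n^2+3$ if and only if it
is point equivalent to one of the mutually inequivalent systems
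\begin{align}
&\ddot u=0, &&\ddot w=0, &&\ddot z=u^{-3} &&(n\ge2),\label{N}\\
&\ddot u=0, &&\ddot w=0, &&\ddot z=u\dot w-w\dot u &&(n=3),\label{S1}\\
&\ddot u=0, &&\ddot w=u, &&\ddot z=u\dot u &&(n=3).\label{S2}
\end{align}}

For $n=1$ and constant coefficients, (\ref{max}) is (\ref{old}) with $k_1=3k$
and $k_2=2K$. The scalar analysis has been extended to other dependences on
the velocity.\cite{Tiwari,Figula} For general second order systems,
Fels\cite{Fels} gave the invariant criterion for equivalence to the free
particle, and Theorem A comes from integrating that criterion. Criteria for
equivalence to other linear systems were obtained for $n=2$ by
Bagderina,\cite{Bag} and in part by Raddad {\it et al.}\cite{Raddad} Theorem C
gives the systems themselves, for every $n$.

The next dimensions below the maximum are $n^2+5$ and $n^2+4$, and the systems
realizing them are known.\cite{Egorov,KT,The,BLP} Since (\ref{sys}) defines a
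projective structure, only $n^2+4$ is relevant here. It is realized only by
Egorov's structure, which is linearizable.\cite{The,BLP} The inequality in
Theorem D therefore also follows from these works. The new content of that
theorem is the complete list at the next dimension, $n^2+3$. Boyko, Lokaziuk
and Popovych\cite{BLP} described the transformations and symmetries of linear
systems, and noted the lack of further general results for arbitrary $n$. To
our knowledge, Theorems B and C and the list in Theorem D are new.

The material is arranged as follows. Sec.~II sets up the determining equations
and the transformation rules. Theorems A, B, C and D are proved in Secs.~III,
IV, V and VI, respectively, and Sec.~VII summarizes the results. Two auxiliary
determining equations are solved in Appendices A and B.

\section{\bf Symmetry determining equations of (\ref{sys}) and transformation rules}

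\subsection{\bf Determining equations}

Put $v=\dot x$. From now on $D$ and the over-dot denote differentiation along
solutions. The field $X=\xi\p_t+\eta\cdot\p_x$ is a symmetry if
\begin{equation}
D^2\eta-vD^2\xi+2(Fv+g)D\xi+F(D\eta-vD\xi)+X(F)v+X(g)=0 .
\label{det}
\end{equation}
The terms cubic and quadratic in $v$ give
\begin{equation}
\xi=a(t)+b(t)x,\qquad \eta_{xx}(v,v)=(2\dot bv-bFv)v-(bv)Fv .
\label{quad}
\end{equation}
So $\eta$ is affine in $x$ when $b=0$. Likewise, if a point transformation
between two systems (\ref{sys}) has $\tilde t=T(t)$, the terms quadratic in
$v$ give $\tilde x_{xx}=0$, and the transformation is affine.

\subsection{\bf The variational system}

Variations $\psi$ of a solution satisfy
\begin{equation}
(D+\tfrac12F)^2\psi+\Phi\psi=0,\qquad
\Phi=(Fv+g)_x-\tfrac12DF-\tfrac14F^2 .
\label{var}
\end{equation}
Let $W=W(v)$ be the trace-free part of $\Phi$. This is the invariant of
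Wilczynski and Fels.\cite{Wil,Fels} For (\ref{sys}) it is affine in $v$, and
the coefficient of $v^l$ in $\Phi^i_j$ is $\p_jF^i_l-\frac12\p_lF^i_j$.

A substitution $\psi\to J\psi$ conjugates $D+\frac12F$ and $\Phi$. A change of
time $t\to T$, with $\alpha=\ddot T/\dot T$, gives
\begin{equation}
\tilde F=(F+\alpha)/\dot T,\qquad
\tilde\Phi=\dot T^{-2}\big(\Phi+\tfrac14\alpha^2-\tfrac12\dot\alpha\big).
\label{time}
\end{equation}
A point transformation $(t,x)\to(T,\tilde x)$ acts on variations by
$J=\tilde x_x-\tilde vT_x$. Hence
\begin{equation}
\tilde WJ=\dot T^{-2}JW,\qquad \dot T=T_t+T_xv .
\label{law}
\end{equation}
We use primes for $d/dT$. If both systems have the form (\ref{sys}), two facts
follow.

(a) {\it If $T_x\ne0$, then $W(v)\psi=0$ whenever $T_x\psi=0$ and $\dot T=0$.}

Indeed, for $T_x\psi=0$ we have
$W\psi=\dot T\,J^{-1}(\dot T\tilde W)\,\tilde x_x\psi$. Both
$J^{-1}=x_{\tilde x}-v\,t_{\tilde x}$ and $\dot T\tilde W$ are polynomial in
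$v$, so $W\psi$ is divisible by $\dot T$.

(b) {\it $\ddot T=\alpha\dot T$, where $\alpha$ is affine in $v$.}

Indeed, $\alpha=-\dot T^2t''$, and $t''$ has degree at most two in $\tilde v$.
So $\alpha$ is a polynomial in $v$. Where $T_x\neq0$ its degree is at most
one, because $\ddot T$ has degree at most two. If $T_x\equiv0$, then
$\alpha=\alpha(t)$.

\subsection{\bf Driven systems}

Let $F^u_y$, $F^y_y$, etc., denote the blocks of a matrix for the splitting
$x=(u,y)$. We call $\{\psi^u=0\}$ the $y$-space.

(c) {\it The system has the form (\ref{drv}) if and only if $F^u_y=0$ and
$W(v)$ vanishes on the $y$-space for all $v$.}

Assume the two conditions. Then $0=\Phi^u_y=\p_y(F^u_u\dot u+g^u)$, so the
equation for $u$ does not contain $y$, and $\Phi^u_u=\phi$. As $W$ is
trace-free, $W^u_u=0$, and therefore $\Phi^y_y=\phi I$. The terms in $\dot y$
give $\p_jF^i_l=\frac12\p_lF^i_j$ for indices in the $y$-space. Interchanging
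$j$ and $l$ shows that these derivatives vanish, so $F^y_y=2A(t,u)$. What
remains is
\[
\p_y(F^y_u\dot u+g^y)=DA+A^2+\phi I,
\]
which integrates to (\ref{drv}). The same computation proves the converse.

For (\ref{drv}) we thus have $W\psi=\psi^u\gamma$ with $\gamma$ in the
$y$-space. We write
\begin{equation}
\gamma=\gamma_0+\gamma_1\dot u+\Omega\dot y,\qquad
\Gamma=\gamma_0\,dt+\gamma_1\,du+\Omega\,dy .
\label{Gam}
\end{equation}
When $f_0=f_1=0$, Eq.~(\ref{var}) gives
\begin{equation}
\gamma=\tfrac32A_u(\dot y+Ay)+\tfrac12\big(DA_u+[A,A_u]\big)y
+\tfrac12(D+A)h_1-h_{1u}\dot u-h_{0u}.
\label{gam}
\end{equation}
Consider a transformation between two systems (\ref{drv}) of the form
\begin{equation}
T=T(t,u),\qquad U=U(t,u),\qquad Y=R(t,u)y+r(t,u).
\label{fib}
\end{equation}
Put $\Delta=T_tU_u-T_uU_t$. Then $J^u_u=\Delta/\dot T$ and $J^y_y=R$, and
(\ref{law}) becomes
\begin{equation}
\Delta\,\tilde\Gamma=R\,\Gamma .
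\label{law2}
\end{equation}

(d) {\it Any point transformation of the equation for $u$ into another scalar
Li\'enard equation extends to a transformation (\ref{fib}) of (\ref{drv}) into
a system of the same form.}

To see this, apply (\ref{time}) to the variational equation for $u$ and to the
equation for $y$. The latter becomes
\[
(d/dT+B)^2y+\tilde\phi\,y=(h_1u'+h_0t')\,t',\qquad
B=(A+\tfrac12\alpha)/\dot T .
\]
By (b), $B=B_0+B_1U'$ is affine in $U'$, and the right side is quadratic in
$U'$. Choosing $R$ with $R_U=RB_1$ removes $B_1$. Choosing $r_{UU}$ suitably
then removes the term in $U'^2$.

\section{\bf Maximal Lie point symmetries of coupled Li\'enard type systems}

By Fels' theorem,\cite{Fels} a system at most linear in the velocities has the
maximal algebra $sl(n+2,R)$ if and only if $W\equiv0$. We first linearize the
family (\ref{max}), and then show that it exhausts the solutions of $W=0$.

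\subsection{\bf Linearizing transformation and general solution}

Put $s=kx$, $\nabla=D+K$ and $\mu=\dot s+k\nabla x+s^2+\lambda$. The system
with coefficients (\ref{max}) reads
\begin{equation}
\mathcal E\equiv\nabla^2x+s\nabla x+\mu x+c=0 .
\label{E}
\end{equation}
Introduce
\[
M=\begin{pmatrix}0&1&0\\-\lambda&0&-k\\c&0&K\end{pmatrix},\qquad
\zeta=\begin{pmatrix}0\\1\\x\end{pmatrix}.
\]
For any curve $x(t)$ one finds $(D+M)\zeta=(1,-s,\nabla x)^{\mathsf T}$ and
\[
(D+M)^2\zeta+s(D+M)\zeta+\mu\zeta=(0,0,\mathcal E)^{\mathsf T}.
\]
Let $P(t)$ be an invertible solution of $\dot P=PM$, and set $Z=P\zeta$.

The vectors $\zeta$ and $(D+M)\zeta$ span a complement to the vectors
$(0,0,*)$. Hence $(t,x)\mapsto[Z]$ is a local diffeomorphism into the
projective space of dimension $n+1$. Moreover, $\mathcal E=0$ exactly when
$\ddot Z$ is a combination of $Z$ and $\dot Z$, that is, when $[Z]$ moves along
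a line. So the ratios of the components of $Z$ transform (\ref{E}) into the
free particle system. The general solution is
\begin{equation}
x=\frac{p_0\hat q-q_0\hat p}{p_0q_1-q_0p_1},
\label{sol}
\end{equation}
where $p=(p_0,p_1,\hat p)$ and $q=(q_0,q_1,\hat q)$ solve $\dot p+Mp=0$.

\subsection{\bf The forms of $F$ and $g$}

Let $W=0$. The terms linear in $v$ give
$\p_jF^i_l-\frac12\p_lF^i_j=\frac32\delta^i_jk_l$ for some row $k(t,x)$.
Combining this with the equation in which $j$ and $l$ are interchanged, we get
\[
\p_jF^i_l=2\delta^i_jk_l+\delta^i_lk_j .
\]
Apply $\p_m$, antisymmetrize in $j,m$ and contract $i$ with $j$. The result is
$(2n-1)\p_mk_l=\p_lk_m$. Since $n\ge2$, this forces $k=k(t)$, and $F$ is as in
(\ref{max}).

Let $g^*$ be the force in (\ref{max}) with $\lambda=c=0$, for which $W=0$ by
Sec.~III\,A. Then $(g-g^*)_x$ is a scalar matrix. For $n\ge2$ this implies
$g-g^*=\lambda(t)x+c(t)$. Theorem A is proved.

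\subsection{\bf Isochronous vector modified Emden equation}

Take $K=0$, $c=0$, constant $k$ and $\lambda=\omega^2>0$. This gives
\begin{equation}
\ddot x+(kx)\dot x+2(k\dot x)x+(kx)^2x+\omega^2x=0 .
\label{iso}
\end{equation}
Here $M^3=-\omega^2M$. By (\ref{sol}), all small oscillations have the period
$2\pi/\omega$.

\section{\bf Non-maximal Lie point symmetries with $b\neq0$}

Let $X$ be a symmetry, and work near a point where $b\ne0$ and $W\ne0$. Choose
$u=b(t)x$ as one of the coordinates, so that $\xi=a(t)+u$. Let $T_\epsilon$ be
the time component of the flow of $X$. At a given point put
\[
\theta_\epsilon=dT_\epsilon=dt+\epsilon(\dot a\,dt+du)+O(\epsilon^2),\qquad
\beta_\epsilon=(T_\epsilon)_x .
\]
For small $\epsilon\ne0$, the forms $\theta_\epsilon$ are pairwise
non-proportional and $\beta_\epsilon\neq0$.

A nonzero row of $W(v)\psi$ is a bilinear form $B$ in
$(1,v)\in\mathbb R^{n+1}$ and $\psi\in\mathbb R^n$. By (a), it vanishes on
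$\ker\theta_\epsilon\times\ker\beta_\epsilon$. Hence
$B=\theta_\epsilon\otimes\mu_\epsilon+\nu_\epsilon\otimes\beta_\epsilon$ for
some linear forms $\mu_\epsilon,\nu_\epsilon$. There are two cases.

(i) $B=\nu\otimes\mu$ has rank one. For each $\epsilon$, either
$\theta_\epsilon$ is proportional to $\nu$ or $\beta_\epsilon$ is proportional
to $\mu$. The first alternative holds for at most one $\epsilon$.

(ii) $B$ has rank two. Then all $\theta_\epsilon$ lie in the plane of the forms
$B(\cdot,\psi)$. By continuity this plane contains $dt$, so the
$\beta_\epsilon$ are mutually proportional.

In both cases continuity shows that every $\beta_\epsilon$ is proportional to
$\lim\beta_\epsilon/\epsilon=du$. Thus $T_\epsilon$ depends only on $(t,u)$.

For $\psi$ in the $y$-space, the affine function $W(v)\psi$ now vanishes on
each hyperplane $\dot u=-\p_tT_\epsilon/\p_uT_\epsilon$. These hyperplanes vary
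with $\epsilon$, so $W(v)\psi\equiv0$. By (b), $\ddot T_\epsilon$ vanishes on
the corresponding hyperplane for all $\dot y$. The coefficient of $\dot y$ in
$\ddot T_\epsilon$ is $-(\p_uT_\epsilon)F^u_y$, so $F^u_y=0$. By (c), the
system has the form (\ref{drv}).

Now take any symmetry of any system (\ref{drv}) with $W\neq0$. The kernel of
$W$ is the $y$-space, so the argument above shows that $\xi=\xi(t,u)$. By
(\ref{law}), the flow preserves this kernel, and so $\eta^u=\eta^u(t,u)$.
Finally, (\ref{quad}) with $v$ in the $y$-space gives $\eta_{yy}=0$. Hence
{\it every symmetry generates transformations of the form (\ref{fib})}.
Theorem B is proved.

In several degrees of freedom, $b\ne0$ forces neither maximal symmetry nor
$F_{xx}=0$. For example, by (\ref{det}) the system $\ddot u=0$,
$\ddot y=h(u)\dot u$ admits $u\p_t+\sigma(u)\cdot\p_y$, where $\sigma_{uu}=h$
and $h$ is arbitrary.

\section{\bf Linearizable systems with non-maximal Lie point symmetries}

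\subsection{\bf The form of the linear system}

Let (\ref{sys}) be nonlinear and linearizable, with $W\ne0$. By (\ref{time}),
the linear system can be taken in the Laguerre--Forsyth form
$\tilde x''=V(T)\tilde x$, with $V\neq0$ trace-free. Then $\tilde W=-V$. The
transformation cannot be affine, so $t_{\tilde x}\ne0$.

Apply (a) to the inverse transformation. Since $V$ does not depend on the
velocity, it vanishes on $\ker t_{\tilde x}$. Therefore $V=p(T)\beta(T)$, with
a column $p$ and a row $\beta$ such that $\beta p=0$. Also $t=t(T,U)$, where
$U=\beta(T)\tilde x$.

We have $U''=\beta''\tilde x+2\beta'\tilde x'$, and $t''=0$ whenever $t'=0$, by
(b). Adding an element of $\ker\beta$ to $\tilde x'$ leaves $t'$ unchanged. So
$\beta'$ vanishes on $\ker\beta$, and we may rescale $\beta$ to a constant. The
linear system is thus
\begin{equation}
U''=0,\qquad Y''=p(T)U .
\label{lin}
\end{equation}

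\subsection{\bf The linearizing transformation}

Since $t'=0$ implies $t''=0$, the level curves of $t(T,U)$ are straight lines,
$U=m(t)T+l(t)$. We may assume that $m$ is not constant. Otherwise apply
\[
T\to-1/(T-T_1),\qquad \tilde x\to\tilde x/(T-T_1),
\]
which preserves the form (\ref{lin}) and gives the non-constant slope
$-(mT_1+l)$.

Reparametrize $t$ so that $m=t$, put $k=\ddot l$, and choose $G$ with
$G'''=2p$. Define coordinates $u,y$ by
\begin{equation}
T=\frac1u-\dot l,\qquad U=tT+l,\qquad Y=\frac yu+\tfrac12G'(T)U-tG(T).
\label{tr}
\end{equation}
Then $u\dot T=-ku-\dot u/u$ and $U'=t+1/(u\dot T)$. The equation $U''=0$
becomes $D(u\dot T)=(u\dot T)^2$, which is the first equation of (\ref{exc}).
It implies $\ddot T/\dot T=-ku-2\dot u/u$.

The equation for $Y$ becomes
\[
(y/u)''=G''(t-U')+2G't'+Gt'' .
\]
Multiplying by $u\dot T^2$, we obtain
\[
\ddot y+ku\dot y-\Big(k\dot u+\frac{\ddot u}u\Big)y
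=(2uG'-G'')\dot T-uG\,\frac{\ddot T}{\dot T}.
\]
After substituting $\ddot u$, $\dot T$ and $\ddot T$, this is the second
equation of (\ref{exc}).

Eq.~(\ref{exc}) has the form (\ref{sys}), and its time is a function of the
original time. By Sec.~II\,A, the two systems are related by an affine
transformation. Conversely, (\ref{tr}) maps every system (\ref{exc}) to
(\ref{lin}). Theorem C is proved.

\subsection{\bf Two examples}

For $k=0$, $T=1/u$ and $G=\frac12T^3e$ with a constant vector $e\neq0$, we get
$\ddot u=0$, $\ddot y=e\,\dot u/u^3$. Here $p$ is constant, so there are
$n^2+4$ symmetries. By (\ref{bound}) below, the scalar statement that
$f_{xx}\neq0$ excludes maximal symmetry takes the following sharp form: {\it if
$F_{xx}\ne0$, then $\dim\fg\le n^2+4$, and equality occurs.}

The integrable oscillator of Gladwin Pradeep {\it et al.}\cite{GP} has
$F=2(kx)I+xk$. It thus differs from (\ref{iso}) in the position of the factor
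2. The part of its $W$ linear in $v$ is $\frac32[vk-(kv)I/n]$, which is not
nilpotent for generic $v$ if $k\neq0$. In cases (ii) and (iii) of Theorem C,
$W$ is nilpotent. So this oscillator is not linearizable for any $n\ge2$,
which extends the observation made in Ref.~\onlinecite{GP} for $n=2$.

\section{\bf Lie point symmetries of non-linearizable systems}

\subsection{\bf Comparison with the variational system}

Choose a solution along which $W\neq0$, and translate it to $x=0$. For
$X\in\fg$, the function $\eta(t,0)$ solves the variational system. Hence the
subalgebra $\fs$ defined by $\eta(t,0)=0$ has codimension at most $2n$.

Let $\fe$ be the algebra of those symmetries of the variational system that
have the form $a(t)\p_t+(C(t)x)\cdot\p_x$. For $X\in\fs$, let $X_\epsilon$ be
its pull-back under $x\to\epsilon x$. The limit
\[
X_0=\xi(t,0)\p_t+\big(\eta_x(t,0)x\big)\cdot\p_x
\]
lies in $\fe$, and $X\mapsto X_0$ is a homomorphism. If $b=0$, then $X=X_0$ by
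(\ref{quad}).

Suppose that the system has the form (\ref{drv}) and that $X$ vanishes on
$x=0$. At a point of this curve the linear part of $X$ is
\[
\kappa u\,\p_t+\mu u\,\p_u+(C_yy+cu)\cdot\p_y .
\]
The $du$ and $dy$ components of (\ref{law2}) then give
\begin{equation}
\kappa\gamma_0+\Omega c+2\mu\gamma_1=C_y\gamma_1,\qquad
\mu\Omega=[C_y,\Omega].
\label{isot}
\end{equation}

{\it The map $X\mapsto X_0$ is injective.} Indeed, if $X_0=0$ and $X\ne0$, then
$b\not\equiv0$, and Theorem B applies with $\xi=u$. So (\ref{isot}) holds with
$\kappa=1$ and $\mu$, $c$, $C_y$ all zero. This gives $\gamma_0=0$, whereas
$W\ne0$ along the solution.

By Appendix A, $\dim\fe\le n^2-2n+4$. Therefore
\begin{equation}
\dim\fg\le2n+\dim\fe\le n^2+4\qquad(W\not\equiv0).
\label{bound}
\end{equation}

The algebra $\fe$ contains $E=x\cdot\p_x$. {\it If $X_0=E$ for some $X\in\fs$,
the system is linearizable.} To prove this we use the standard linearization
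of Euler-like vector fields.\cite{BLM} The field
$Z_\epsilon=(X_\epsilon-E)/\epsilon$ is analytic for $0\le\epsilon\le1$ and
vanishes on $x=0$. Since $\epsilon\,\p_\epsilon X_\epsilon=[E,X_\epsilon]$, we
have $\p_\epsilon X_\epsilon+[Z_\epsilon,X_\epsilon]=0$. So the flow of
$Z_\epsilon$ provides coordinates in which $X=E$. In these coordinates $\ddot x$
is analytic at $x=\dot x=0$ and homogeneous of degree one in $(x,\dot x)$,
hence linear. This argument also applies when $n=1$.

For a non-linearizable system, the image $\fs_0$ of $\fs$ therefore omits $E$,
and $\dim\fg\le n^2+3$.

\subsection{\bf Consequences of the equality $\dim\fg=n^2+3$}

Let the system be non-linearizable with $\dim\fg=n^2+3$. For every solution
with $W\ne0$, the subalgebra $\fs$ has codimension $2n$,
$\dim\fe=n^2-2n+4$, and $\fe=\fs_0\oplus\mathbb RE$. By Appendix A, an affine
transformation brings the variational system to
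\begin{equation}
\ddot u=0,\qquad\ddot w=0,\qquad\ddot z=u .
\label{eg}
\end{equation}
As $E$ is central, $\fs_0$ contains $[\fe,\fe]$. In particular it contains
\begin{equation}
\p_t,\quad u\p_z,\quad u\p_{w_i},\quad w_i\p_z,\quad
sl(n-2,R)\ \text{acting on }w .
\label{der}
\end{equation}
For $n=3$, $\fs_0$ also contains a two-dimensional subspace of the fields
\begin{equation}
\tau t\p_t+\mu u\p_u+\nu w\p_w+(\mu+2\tau)z\p_z .
\label{diag}
\end{equation}

For (\ref{eg}), $W$ has rank one and its kernel is preserved by $D+\frac12F$.
Both properties are invariant, so they hold for (\ref{sys}) wherever $W\ne0$.
At a point $(t,x)$, the matrices $W(v)$ thus span a space of matrices of rank
at most one. Such a space has a common kernel hyperplane or a common image
line.

Suppose there is a common kernel $\mathcal K(t,x)$ on an open set. If
$\psi(t,x)\in\mathcal K$, then $(D+\frac12F)\psi\in\mathcal K$ for all $v$, and
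so $\p_j\psi\in\mathcal K$. Hence $\mathcal K$ is independent of $x$, and we
can take it to be the $y$-space. Then $F\mathcal K\subset\mathcal K$, and the
system is driven by (c). So either the system is driven, or there is a common
image and no common kernel.

The following observation is needed in both cases.

(e) {\it Let $n=3$, and let the variational system along $x=0$ be (\ref{eg}).
Suppose that $\p_t$ and a two-dimensional space of the fields (\ref{diag}) are
symmetries, and that $\dot w$ occurs in $W^z_u$ at $x=0$. Then the system is}
\begin{equation}
\ddot u=\ddot w=0,\qquad \ddot z=u+k_1u\dot w+k_2w\dot u,
\qquad k_1\ne\tfrac12k_2 .
\label{kk}
\end{equation}

Indeed, by (\ref{law}) these symmetries leave $W^z_u$ invariant, which forces
$\nu=\tau$. The weights with respect to $(\mu,\tau)$ are then
\[
u:(1,0),\quad\dot u:(1,-1),\quad w:(0,1),\quad\dot w:(0,0),\quad
z:(1,2),\quad\dot z:(1,1).
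\]
The Taylor series of $\ddot u$, $\ddot w$, $\ddot z$ have constant
coefficients and weights $(1,-2)$, $(0,-1)$, $(1,0)$. Each monomial contains
at most one velocity. No such monomial has either of the first two weights,
and only $u$, $u\dot w$, $w\dot u$ have the third. For the resulting system,
\begin{equation}
W^z_u=-1-(k_1-\tfrac12k_2)\dot w,\qquad W^z_w=-(k_2-\tfrac12k_1)\dot u .
\label{Wkk}
\end{equation}
This proves (e).

The substitution $w\to w+ct$, $z\to z+\frac14ck_2t^2u$ changes the coefficient
of $u$ in (\ref{kk}) to $1+c(k_1-\frac12k_2)$. That term can therefore be
removed.

\subsection{\bf Systems that are not driven}

By Theorem B, all symmetries have $b=0$, so $\fs=\fs_0$. Let $e_u,e_z$ denote
coordinate vectors. Since there is a common image, at $x=0$ we have
\[
W(v)\psi=[-\psi^u+S(v,\psi)]\,e_z
\]
with a bilinear form $S$. By (\ref{der}), the field $u\,e\cdot\p_y$ is a
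symmetry for each $e$ in the $y$-space. Then (\ref{law}) gives
$v^uS(e,\psi)+\psi^uS(v,e)=0$. Consequently
\[
S(v,\psi)=s\,v^u\psi^u+\rho(v)\psi^u-v^u\rho(\psi),
\]
where $s$ is a number and $\rho$ is a linear form in $y$.

There is no common kernel, so $\rho\ne0$. Since $W$ is trace-free,
$\rho(e_z)=0$. Thus $\rho$ is a nonzero linear form in $w$ invariant under
$sl(n-2,R)$, which requires $n=3$. Now (e) applies. Comparing $S$ with
(\ref{Wkk}) gives $k_2=-k_1$. After removing the term $u$ and rescaling $z$, we
obtain (\ref{S1}).

\subsection{\bf Driven systems}

By (\ref{law2}), the vanishing of $\Omega$ is an invariant property. We
consider three cases separately.

\subsubsection{\bf The case $\Omega\ne0$, $n\ge3$}

In the coordinates (\ref{eg}), $u$ is the driving variable and
$\gamma_0=-e_z$. Apply (\ref{isot}) to the elements of $\fs$ whose images are
listed in (\ref{der}). The fields $u\,c\cdot\p_y$ give $\Omega c=\kappa e_z$,
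so $\Omega=e_z\rho$ for a row $\rho\neq0$. The fields $w_i\p_z$ give
$\rho(e_z)=0$, and $sl(n-2,R)$ then gives $n=3$. For a field (\ref{diag}) with
$\tau=0$ we get $\nu=0$. Hence some $H\in\fs$ has $H_0=u\p_u+z\p_z$.

The projection of $H$ to the $(t,u)$-plane is Euler-like. As in Sec.~VI\,A, a
change of $(t,u)$ makes this projection equal to $u\p_u$ and the equation for
$u$ linear. Extend the change by (d). Then compose it with an affine
transformation so that the result acts as the identity on the chosen solution
and on its variations. The time component of $H$ is now zero, so $H=H_0$.

Let $X\in\fs$ be such that $X_0$ is $\p_t$ or a field (\ref{diag}). By
injectivity, $[H,X]=0$. The time component of this relation is $b(t)u=0$, so
$X=X_0$. Thus (e) applies. Since $W^z_w=0$, we have $k_1=2k_2$, and the system
reduces to
\[
\ddot u=\ddot w=0,\qquad \ddot z=2u\dot w+w\dot u .
\]
The variable $\hat z=z-\frac12tuw$ satisfies
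$\ddot{\hat z}=u\dot w-t\dot u\dot w$. Taking $w$ as the time, we get
$u''=t''=0$ and $\hat z''=ut'-tu'$. This is again (\ref{S1}).

\medskip
For the two remaining cases we first simplify the equation for $u$. The
projection $\bar\fg$ of $\fg$ to the $(t,u)$-plane produces both independent
variations of $u$. It also contains two fields tangent to $u=0$, with
$\xi(t,0)=1$ and $\xi(t,0)=t$. So $\dim\bar\fg\ge4$. A scalar second order
equation with more than three point symmetries is equivalent to
$\ddot u=0$.\cite{Olver} By (d), we may therefore take $f_0=f_1=0$. Then
$\bar\fg$ consists of projective vector fields, and $\Omega=\frac32A_u$ by
(\ref{gam}).

\subsubsection{\bf The case $\Omega\ne0$, $n=2$}

By (\ref{law2}), $\bar\fg$ preserves the area form $\Omega\,dt\wedge du$. An
element vanishing at a given point, say the origin, has a trace-free linear
part there. If that part is zero, the element is $L\,(t\p_t+u\p_u)$ with
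$L(t,u)$ linear. Its divergence is $3L$, so preservation of area gives $L=0$.
Hence $\dim\bar\fg\le5$.

A symmetry with zero projection is $(\varrho y+\sigma)\p_y$, where $\varrho$
and $\sigma$ are functions of $(t,u)$. The terms in $\dot y$ in (\ref{det})
show that $\varrho$ is constant. If $\varrho=0$, the invariance of (\ref{gam})
gives $(D+A)\chi=0$ for $\chi=A_u^{1/3}\sigma$. Then $\chi_u=0$ and
$\chi_t=-A\chi$, so $A_u\chi=0$ and $\sigma=0$. Thus $\dim\fg\le6<n^2+3$, and
this case does not occur.

\subsubsection{\bf The case $\Omega=0$}

Now $A=A(t)$, and a linear change of $y$ removes it. We are left with
\begin{equation}
\ddot u=0,\qquad\ddot y=h_1\dot u+h_0,\qquad
\Gamma=(\tfrac12h_{1t}-h_{0u})\,dt-\tfrac12h_{1u}\,du .
\label{flatb}
\end{equation}
Consider a transformation $Y=Ry+r$ between two such systems, with $t$ and $u$
unchanged. The terms in $\dot y$ make $R$ constant. The remaining condition is
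\[
D^2r=(\tilde h_1-Rh_1)\dot u+\tilde h_0-Rh_0 .
\]
By (\ref{flatb}), it is solvable exactly when $\tilde\Gamma=R\Gamma$. The
solution $r$ is unique up to an affine function of $(t,u)$.

A projective transformation of the $(t,u)$-plane has Jacobian
$\Delta=\delta^{-3}$, where $\delta$ is its suitably normalized denominator. It
extends by $Y=y/\delta+r$ to a transformation into another system
(\ref{flatb}). By (\ref{law2}), $\Delta^{2/3}\tilde\Gamma=\Gamma$. So a
projective field $\bar X$ acts on the components of $\Gamma$ by
\begin{equation}
\bar X\cdot\omega=\mathcal L_{\bar X}\omega
+\tfrac23(\mathrm{div}\,\bar X)\,\omega .
\label{act}
\end{equation}

Let $\mathcal V$ be the space of one-forms spanned over the constants by the
components of $\Gamma$, and put $\ell=\dim\mathcal V$, so that
$1\le\ell\le n-1$. The two preceding paragraphs show that $\bar\fg$ is the
subalgebra $\fh\subset sl(3,R)$ preserving $\mathcal V$. They also describe the
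symmetries with zero projection. These correspond to the $3(n-1)$ affine
functions $r$ and the $(n-1)(n-1-\ell)$ independent matrices $C$ with
$C\Gamma=0$. Hence
\begin{equation}
\dim\fg=(n-1)(n+2-\ell)+\dim\fh .
\label{count}
\end{equation}
This equals $n^2+3$ exactly when
\begin{equation}
\dim\fh=4+(\ell-1)(n-1).
\label{cond}
\end{equation}

By Appendix B, up to a projective transformation $\mathcal V$ is spanned by
$p(t)\,dt$, or by $u^{-4}dt$, or by $dt$ and $du$ with $n=3$. The first
possibility corresponds to the linear system $\ddot u=\ddot w=0$,
$\ddot z=-p(t)u$, and is excluded. The other two correspond to (\ref{N}) and
(\ref{S2}).

\subsection{\bf Symmetry generators of the three systems}

Eq.~(\ref{N}) admits the $n^2+3$ generators
\[
\p_t,\quad 2t\p_t+E,\quad t^2\p_t+tE,\quad u\p_u-3z\p_z,\quad
w_i\p_{y_j},\quad\p_{y_j},\quad t\p_{y_j},\quad u\p_{y_j}.
\]
Eq.~(\ref{S1}) admits the twelve generators
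\begin{align*}
&\p_t,\quad t\p_t+z\p_z,\quad u\p_u+z\p_z,\quad w\p_w+z\p_z,\quad
u\p_w,\quad w\p_u,\\
&\p_u+\tfrac12tw\p_z,\quad\p_w-\tfrac12tu\p_z,\quad
\p_z,\quad t\p_z,\quad u\p_z,\quad w\p_z .
\end{align*}
For (\ref{S2}), $\fh$ is the affine algebra of the plane, and (\ref{count})
gives twelve generators.

None of these systems is linearizable. By Sec.~V and (\ref{law2}), a nonlinear
linearizable system with $W\ne0$ is driven, and all components of its $\Gamma$
are multiples of one form $dT$ with $T_u\ne0$. But (\ref{S1}) is not driven,
since its matrices $W(v)$ have no common kernel. For (\ref{N}), $\Gamma$ is a
multiple of $dt$. For (\ref{S2}), its components are multiples of $dt$ and of
$du$.

It remains to distinguish the three systems when $n=3$. By (\ref{law}), the
tangent hyperplanes spanned by $(1,v)$ and $\ker W(v)$ are invariantly defined.
Their intersection over $v$ is $dt=du=0$ for (\ref{N}) and (\ref{S2}), and
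$du=dw=0$ for (\ref{S1}). The algebra induced on the space of leaves of this
distribution has dimension four for (\ref{N}) and six for the other two.
Finally, the planes spanned by $(1,v)$ and the image of $W(v)$ share a line for
(\ref{S1}), but not for (\ref{S2}). Theorem D is proved.

\section{\bf Discussion and Conclusions}

We have extended the classification of Ref.~\onlinecite{P2} to any number of
degrees of freedom and to time dependent coefficients. The maximally symmetric
systems again have linear damping coefficients and cubic forces. Two features
are absent from the scalar result. Symmetries with $b\neq0$ occur in
non-maximal systems of the form (\ref{drv}), and there is a further
linearizable family (\ref{exc}) with arbitrary functions. Among the
non-linearizable systems, the inverse cube coupling (\ref{N}) is the only one
with the largest symmetry algebra, apart from two systems with three degrees of
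freedom.

The results are local, and we have not listed the non-linearizable systems with
fewer than $n^2+3$ symmetries. Theorem B divides that problem in two. For a
driven system the symmetries have the form (\ref{fib}), and for any other
non-maximal system they are affine.

\appendix

\section{Method of solving the determining equations for $\fe$}

The facts in this appendix are known.\cite{BLP} We include a short derivation
in the form used above.

Write the linear system as $\ddot x=V(t)x$, with $V\ne0$ trace-free. By
(\ref{det}), the elements of $\fe$ are $a\p_t+(\frac12\dot ax+Cx)\cdot\p_x$,
where $C$ is constant and
\begin{equation}
\dddot a=0,\qquad a\dot V+2\dot aV=[C,V].
\label{A1}
\end{equation}
Those with $a=0$ form the common centralizer of the matrices $V(t)$. The
centralizer of a non-scalar matrix has dimension at most $n^2-2n+2$.

No nonzero finite-dimensional space of functions $p(t)$ is invariant under all
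the operators
\begin{equation}
p\mapsto a\dot p+2\dot ap,\qquad a=1,\ t,\ t^2 .
\label{A2}
\end{equation}
Indeed, such a space is an $sl(2,R)$ module, so $d/dt$ is nilpotent on it and
it contains $1$. The operator with $a=t^2$ sends $t^m$ to $(m+4)t^{m+1}$, so
the space would contain every polynomial. Applying this to the span of the
entries of $V$, we see that the functions $a$ in (\ref{A1}) span at most two
dimensions. Hence $\dim\fe\le n^2-2n+4$.

In the case of equality, a fractional linear change of $t$ makes these
functions $1$ and $t$. Then $\dot V=[C_1,V]$ and $t\dot V+2V=[C_2,V]$. So
$2V=[C_2-tC_1,V]$, and $V$ is nilpotent. A nilpotent matrix whose centralizer
has dimension $n^2-2n+2$ has rank one, and this centralizer determines it up to
a factor. Thus $V=p(t)N$ with $N$ constant. The two equations now say that
$\dot p/p$ and $t\dot p/p$ are constants, so $p$ is constant. This is
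(\ref{eg}).

For (\ref{eg}), $\fe$ is spanned by $\p_t$, $t\p_t+2z\p_z$, $u\p_u+z\p_z$,
$w_i\p_{w_j}$, $u\p_z$, $u\p_{w_i}$ and $w_i\p_z$. Their commutators give
(\ref{der}).

\section{Method of solving the condition (\ref{cond})}

We use two classical facts about projective vector fields in the
plane.\cite{Lie} A curve invariant under an algebra of dimension at least three
is a line or a conic, and the algebra of a conic is a three-dimensional maximal
subalgebra of $sl(3,R)$. A proper subalgebra of dimension at least six is the
six-dimensional stabilizer of a point or of a line.

The stabilizer $\mathfrak p$ of the centre of the pencil $t=\text{const}$ has
the Levi factor spanned by
\begin{equation}
\p_t,\qquad 2t\p_t+u\p_u,\qquad t^2\p_t+tu\p_u,
\label{B1}
\end{equation}
and its radical consists of the fields $(c_0+c_1t+c_2u)\p_u$.

\medskip\noindent{\it (i) The case $\ell=1$.} Here $\dim\fh=4$, and $\fh$
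preserves the foliation $\omega=0$, where $\omega$ spans $\mathcal V$. The
stabilizer of each leaf has dimension at least three. A conic is excluded by
the maximality of its algebra, so the leaves are lines. These lines form an
$\fh$-invariant curve in the dual plane, which must itself be a line. So the
leaves form a pencil, and we may take $\omega=p(t,u)\,dt$ and
$\fh\subset\mathfrak p$.

If $p_u=0$, we have the first possibility of Sec.~VI\,D. Let $p_u\ne0$. An
element of the radical lies in $\fh$ only if $(c_0+c_1t+c_2u)p_u$ is a constant
multiple of $p$. Any two such elements are proportional. Hence $\fh$ projects
onto $sl(2,R)$.

By the Levi--Malcev theorem, after a shift $u\to u+c_0+c_1t$ the algebra $\fh$
contains (\ref{B1}). This simple algebra acts trivially on the line
$\mathcal V$. By (\ref{act}), $p_t=0$ and $up_u+4p=0$. So $\mathcal V$ is
spanned by $u^{-4}dt$.

\medskip\noindent{\it (ii) The case $\ell\ge2$.} Here $n\ge3$ and
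$\dim\fh\ge6$. Suppose first that $\fh$ contains the stabilizer of a point,
which we take to be $\mathfrak p$. The commuting fields $\p_u$ and $t\p_u$ are
eigenvectors of $\mathrm{ad}(u\p_u)$ with nonzero eigenvalue, so they act
nilpotently on $\mathcal V$. Their common kernel is nonzero and consists of
forms $p(t)\,dt$. It is invariant under (\ref{B1}), which acts on it by the
operators (\ref{A2}), up to constant factors. This is impossible by Appendix A.

So $\fh$ is the stabilizer of a line, which we take to be the affine algebra.
Then (\ref{cond}) gives $\ell=2$ and $n=3$. The translations act nilpotently on
$\mathcal V$ for the same reason as above, so $\mathcal V$ contains a nonzero
form with constant coefficients. Invariance under $gl(2,R)$ then shows that
$\mathcal V$ is spanned by $dt$ and $du$.

\end{document}
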